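# Drinfeld–Sokolov hierarchies for all classical affine W-superalgebras of basic type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a simple Lie algebra or a basic Lie superalgebra, and let $f$ be any nonzero even nilpotent element. We construct a bi-Hamiltonian integrable hierarchy of Lax equations for the classical affine W-superalgebra $\mathcal W(\mathfrak g,f)$. The hierarchy is polynomial except in five cases. In those five, its coefficients are algebraic functions of at most four fields, regular at the origin. This removes the semisimplicity hypothesis from a theorem of Suh. It also covers the seven orbits in $G_2$, $F_4$, $E_8$ left open by De Sole, Jibladze, Kac and Valeri, three of them polynomially.

## 1. Introduction

We work over $\mathbb C$. Call $\mathfrak g$ *basic* if it is a simple Lie algebra or one of $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $m\ne n$, $\mathfrak{psl}(n|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. Let $(e,2x,f)$ be a nonzero even $\mathfrak{sl}_2$-triple. Write $\mathfrak g_j$, $j\in\frac12\mathbb Z$, for the eigenspaces of $\operatorname{ad}x$. The *depth* $d$ is the largest $j$ with $\mathfrak g_j\neq0$.

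The classical affine W-superalgebra $\mathcal W=\mathcal W(\mathfrak g,f)$, at any nonzero level, is a Poisson vertex algebra (PVA). It is the algebra of differential polynomials in the coordinates of a generic point $w$ of the centralizer $\mathfrak g^e$. We denote its bracket by $\{\cdot_\lambda\cdot\}_0$.

Given independent even linear coordinates $t=(t_1,\dots,t_r)$ of $w$, put
$$\mathcal W\langle t\rangle=\mathcal O\otimes_{\mathbb C[t]}\mathcal W,$$
where $\mathcal O$ is the ring of germs of algebraic functions of $t$ holomorphic at $0$. The derivation $\partial$ and the bracket extend by the chain rule. The case $r=0$ is $\mathcal W$ itself.

**Definition.** The algebra $\mathcal A=\mathcal W\langle t\rangle$ *has a DS hierarchy* if there are a second PVA bracket $\{\cdot_\lambda\cdot\}_1$, compatible with the first, and even elements $h_n\in\mathcal A$ ($n\in\mathbb Z$, zero for $n\ll0$) with the following properties.

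1. The flows $\partial_n=\{h_n{}_\lambda\,\cdot\}_0|_{\lambda=0}$ satisfy $\partial_n=-\{h_{n+1}{}_\lambda\,\cdot\}_1|_{\lambda=0}$. The functionals $\int h_n$ are in involution for both brackets.
2. The flows have unbounded differential order. In particular, the flows and the functionals span infinite-dimensional spaces.
3. There is an even $Y\in\mathcal A\otimes\mathfrak g^e$ such that each flow is a Lax equation $\partial_n\mathcal L=[\mathcal L,B_n]$, where $\mathcal L=\partial+f+w+zY$ and $B_n$ is polynomial in $z$.

### Previously known results

*Lie algebras.* Drinfeld and Sokolov [DS] treated principal $f$. Their method was extended in [dGHM, DF, DKV1] to cases where $f+E$ is semisimple for a suitable constant $E$. Lax-type hierarchies for all nilpotents in classical Lie algebras were found in [DKV3].

The strongest result I know is due to De Sole, Jibladze, Kac and Valeri [DJKV1]; see also the survey [DKV4]. It gives a bi-Hamiltonian hierarchy for all simple Lie algebras and all $f$, except
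$$G_2:\ \tilde A_1;\qquad F_4:\ \tilde A_2+A_1;\qquad E_8:\ 4A_1,\ 2A_2+2A_1,\ 2A_3,\ A_4+A_3,\ A_7 .$$
For these seven orbits, the "integrable triples" required by their method do not exist [DJKV2].

*Superalgebras.* Suh [S1] constructed a hierarchy when $f+zE$ is semisimple for an even $E\in\mathfrak g_d$, and asked for integrable systems on arbitrary W-superalgebras. Rectangular nilpotents in type A were treated by Adler-type operators in [CLS]. As noted in [CS], only partial results were available.

### The result

In $G(3)$ and $F(4)$, let $A_1^*$ denote a nonzero nilpotent in the $\mathfrak{sl}_2$ ideal of the even part. Consider the five pairs
$$(G_2,\tilde A_1),\quad (F_4,\tilde A_2+A_1),\quad (E_8,A_4+A_3),\quad (E_8,A_7),\quad (G(3),\tilde A_1+A_1^*).\tag{$*$}$$

**Theorem 1.** *Let $\mathfrak g$ be basic and let $f$ be any nonzero even nilpotent element.*

*(a) If $(\mathfrak g,f)$ is not in $(*)$, then $\mathcal W(\mathfrak g,f)$ has a DS hierarchy.*

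*(b) For the pairs in $(*)$, the algebra $\mathcal W\langle t_1,\dots,t_r\rangle$ has a DS hierarchy for suitable coordinates $t_\alpha$, with $r=1,2,4,1,1$ respectively.*

*(c) For the pairs in $(*)$, the algebra $\mathcal W(\mathfrak g\oplus\mathbb C,f)$, which is $\mathcal W(\mathfrak g,f)$ tensored with one free boson, has a polynomial DS hierarchy.*

Part (a) answers Suh's question polynomially for every orbit of every basic superalgebra with nonzero odd part, apart from one orbit of $G(3)$. It also settles the open orbits $4A_1$, $2A_2+2A_1$ and $2A_3$ of $E_8$. Part (b) covers everything else without adding fields. I do not know whether the five algebras in $(*)$ themselves have polynomial DS hierarchies.

The dressing method comes from [DS] and the recursion from Magri. The use of the Jordan decomposition of $f+zE$ comes from [DJKV1]. There are two new ingredients. The first is a criterion (Theorem 4) that needs neither semisimplicity nor an integrable triple. The second, and main, one is to let the coefficient $Y$ of the spectral parameter depend on the fields. This cancels the obstruction present for constant $Y$.

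## 2. The bracket on the Slodowy slice

In Sections 2 and 3, $\mathfrak g$ is any finite-dimensional Lie superalgebra with reductive even part and an even nondegenerate supersymmetric invariant form $(\cdot|\cdot)$. After rescaling the form and $f$, we may take the level to be $1$.

For a supercommutative differential superalgebra $A$ and a graded subspace $\mathfrak a\subset\mathfrak g$, put $\mathfrak a(A)=(A\otimes\mathfrak a)_{\bar0}$. With the Koszul sign rule, $\mathfrak g(A)$ is an ordinary Lie algebra with a symmetric invariant form. We freely adjoin even and odd differential indeterminates with zero brackets as test functions. It therefore suffices to consider even Hamiltonians. The symbol $\int$ denotes the projection to $A/\partial A$.

For $u\in\mathfrak g^e(\mathcal A)$, let $D_u$ be the derivation that commutes with $\partial$ and satisfies $D_uw=u$. The variational derivative $\delta F\in\mathfrak g^f(\mathcal A)$ is defined by $\int D_uF=\int(\delta F|u)$. A $\lambda$-bracket is determined by its *Poisson operator* $P$, defined by
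$$\{F_\lambda\,\cdot\}|_{\lambda=0}=D_{P\delta F}.$$

We have $\mathfrak g=\mathfrak g^e\oplus[f,\mathfrak g]=\mathfrak g^f\oplus[e,\mathfrak g]$. Let $\pi$ be the projection onto $\mathfrak g^e$ along $[f,\mathfrak g]$. Let $K$ be zero on $\mathfrak g^e$ and, on $[f,\mathfrak g]$, the inverse of $\operatorname{ad}f:[e,\mathfrak g]\to[f,\mathfrak g]$. Thus $K$ raises degree by $1$.

The next lemma is an operator form of the known structure formula for $\mathcal W$; compare [DKV2, S2].

**Lemma 2.** *Let $y\in\mathfrak g^e(A)$ and $T=\partial+\operatorname{ad}y$.*

*(a) For $\xi\in\mathfrak g^f(A)$ there is a unique $\tilde\xi\in\xi+[e,\mathfrak g](A)$ such that $P_y\xi:=[\partial+f+y,\tilde\xi]$ lies in $\mathfrak g^e(A)$. Explicitly,*
$$\tilde\xi=(1+KT)^{-1}\xi,\qquad P_y=\sum_{i\ge0}(-1)^i\,\pi T(KT)^i.\tag{1}$$
*The operator $P_y$ is skew-adjoint.*

*(b) The Poisson operator of $\mathcal W$ is $P_w$.*

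*Proof.* (a) The operator $T$ does not lower degree, so $KT$ is nilpotent. The condition $K[\partial+f+y,\tilde\xi]=0$ reads $\tilde\xi-\xi+KT\tilde\xi=0$, which gives (1). Skew-adjointness follows from
$$\textstyle\int(\eta|P_y\xi)=\int(\tilde\eta\,|\,[\partial+f+y,\tilde\xi]).$$

(b) Let $\mathcal V$ be the affine PVA, with $\{a_\lambda b\}=[a,b]+(a|b)\lambda$. Define $X\in\mathfrak g(\mathcal V)$ by $(a|X)=a$. The Poisson operator of $\mathcal V$ is $\xi\mapsto[\partial+X,\xi]$.

By definition, $\mathcal W$ consists of the $\mathfrak g_{>0}$-invariants in $\mathcal V/I$, where $I$ imposes $X\in f+\mathfrak g_{\ge-1/2}$. These are the invariants of the gauge action of $\mathfrak g_{>0}$ on $\partial+X$. Restriction to $X=f+w$ identifies them with the differential polynomials in $w$; see [DS] and [S1, §3].

Put $L=\partial+f+w$. Lift an even $F\in\mathcal W$ to $\mathcal V$, and let $G$ be the variational derivative of the lift, evaluated at $X=f+w$. Since $F$ is invariant, the Hamiltonian derivation of the lift preserves $I$. Hence its velocity $u=[L,G]$ lies in $\mathfrak g_{\ge-1/2}(\mathcal W)$.

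Put $\zeta=(1+KT)^{-1}Ku\in\mathfrak g_{>0}(\mathcal W)$. Then $K(u-[L,\zeta])=0$, so $[L,G-\zeta]\in\mathfrak g^e(\mathcal W)$. The gauge direction $[L,\zeta]$ annihilates invariants, so the flow of $F$ is $\dot w=[L,G-\zeta]$. Since $(\zeta|\mathfrak g^e)=0$, the $\mathfrak g^f$-component of $G-\zeta$ is $\delta F$. By (a), $\dot w=P_w\delta F$. ∎

Let $E\in\mathfrak g_j$ be even, with $j\in\{d,d-\frac12\}$. Then $E\in\mathfrak g^e$. Put
$$Q_E=-\operatorname{ad}E\circ K\circ\operatorname{ad}E .$$
This operator raises degree by $2j+1$. It vanishes if $j=d$. Otherwise it is a map $\mathfrak g_{-d}\to\mathfrak g_d$, extended by zero.

**Lemma 3.** *If $A\supset\mathcal W$ and $Y\in E+\mathfrak g_d(A)$, then*
$$P_{w+zY}=P_w+zP'+z^2Q_E\tag{2}$$
*for an operator $P'$ independent of $z$. Both $P'$ and $Q_E$ are skew-adjoint.*

*Proof.* A term of (1) containing at least two factors $\operatorname{ad}Y$ also contains $K$. It therefore raises degree by at least $2d$. Only $Q_E$ can raise degree by exactly $2d$, and a term that raises it by more is zero. Skew-adjointness follows from Lemma 2. ∎

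For $j=d-\frac12$, the equation $Q_E=0$ is the coisotropy condition of [DJKV1].

## 3. An integrability criterion

Let $\mathcal A=\mathcal W\langle t\rangle$ with $t_\alpha=(b_\alpha|w)$, where the $b_\alpha\in\mathfrak g^f$ are even and orthogonal to $\mathfrak g_{\ge d-1/2}$. A *shift* is an element
$$Y=E+\phi(t),\qquad \phi\in\mathcal O\otimes(\mathfrak g_d)_{\bar0},$$
with $E$ as above and with $\phi=0$ if $j=d$. If $\phi$ is polynomial, we take $\mathcal A=\mathcal W$ instead.

Put $\hat w=w+zY$. For $z\in\mathbb C$, the substitution $\tau_z:w\mapsto\hat w$ fixes every $t_\alpha$. It is therefore a differential algebra automorphism of $\mathcal A$, with inverse $\tau_{-z}$. Define
$$Nu=D_uY=\sum_\alpha(b_\alpha|u)\frac{\partial\phi}{\partial t_\alpha},\qquad N^*\xi=\sum_\alpha\Big(\xi\,\Big|\frac{\partial\phi}{\partial t_\alpha}\Big)b_\alpha .$$
Then $N^2=0$. By the chain rule, the transported PVA bracket $\tau_z\{\tau_{-z}F\,{}_\lambda\,\tau_{-z}G\}_0$ has Poisson operator
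$$P(z)=(1-zN)\,P_{\hat w}\,(1-zN^*).\tag{3}$$

**Theorem 4.** *Suppose that $f+E$ is not nilpotent in the semisimple Lie algebra $[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]$, and that $P(z)=P_0+zP_1$ has degree at most one in $z$. Then $\mathcal A$ has a DS hierarchy with Poisson operators $P_0=P_w$ and $P_1$, and with Lax operator $\mathcal L=\partial+f+w+zY$.*

*Proof.* Every $P(z)$ defines a PVA bracket. Comparing powers of $z$ in the axioms shows that $P_1$ defines one too, compatible with $P_0$.

**Step 1: dressing.** Grade $\mathfrak g((z^{-1}))$ by setting $\deg z=-j-1$. Then $\Lambda=f+zE$ has degree $-1$, and $\mathcal L=\partial+\Lambda+q$, where $q=w+z\phi$ has degrees $\ge-\frac12$.

Let $S$ be the semisimple part of $\Lambda$ in $[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]((z^{-1}))$, over the field $\mathbb C((z^{-1}))$. It is nonzero because $f+E$ is not nilpotent. In particular, $S$ is not central. Uniqueness of the Jordan decomposition, applied to the grading automorphisms, shows that $S$ has degree $-1$.

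Representations of semisimple Lie algebras preserve Jordan decompositions. Hence there is a graded decomposition
$$\mathfrak g((z^{-1}))=\mathfrak h\oplus\mathfrak k,\qquad \mathfrak h=\ker\operatorname{ad}S,\quad\mathfrak k=\operatorname{im}\operatorname{ad}S,$$
and $\operatorname{ad}\Lambda$ is bijective on $\mathfrak k$.

We claim that there are series $U\in\prod_{i>0}\mathfrak k_i(\mathcal A)$ and $\eta\in\prod_{i\ge-1/2}\mathfrak h_i(\mathcal A)$ with
$$e^{\operatorname{ad}U}\mathcal L=\partial+\Lambda+\eta .\tag{4}$$
Indeed, the degree $i$ part of (4) expresses $\eta_i+[\Lambda,U_{i+1}]$ in terms of $q$ and the $U_{i'}$ with $i'<i+1$. This determines $\eta_i$ and $U_{i+1}$ recursively.

Extend the form $\mathbb C((z^{-1}))$-bilinearly, and put
$$H=(S|\eta)=\sum_nh_nz^{-n},\qquad R=e^{-\operatorname{ad}U}S .$$
The $h_n$ are even and vanish for $n\ll0$. By (4), $[\mathcal L,R]=0$.

**Step 2: the recursion.** Applying $D_u$ to (4) gives
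$$D_u\eta=e^{\operatorname{ad}U}(1+zN)u+[\Omega,\partial+\Lambda+\eta],\qquad \Omega=\sum_{i\ge0}\frac{(\operatorname{ad}U)^iD_uU}{(i+1)!}.$$
Pair this with $S$. Since $S$ commutes with $\Lambda+\eta$, the last term contributes a total derivative. Thus $\int D_uH=\int(R|(1+zN)u)$. If $R^f$ denotes the $\mathfrak g^f$-component of $R$, this says
$$\delta H=(1+zN^*)R^f.\tag{5}$$

Apply Lemma 2(a) over $\mathcal A((z^{-1}))$ with $y=\hat w$. Since $[\mathcal L,R]=0$, we get
$$R=(1+KT)^{-1}R^f,\qquad P_{\hat w}R^f=0.\tag{6}$$
By (3) and (5), $P(z)\delta H=0$. That is,
$$P_0\delta h_n=-P_1\delta h_{n+1}.\tag{7}$$

Equation (7) and skew-adjointness give $\{\int h_k,\int h_n\}_0=\{\int h_{k+1},\int h_{n-1}\}_0$. Iterating shows that this bracket is zero. By (7), the second bracket vanishes too. This proves property 1.

**Step 3: unbounded order.** The *order* of an element of $\mathcal A$ is the highest order of a derivative of $w$ on which it depends. Constants have order $-1$. The derivation $\partial$ raises the order of a nonconstant element by exactly one. Hence, for $y$ of order at most $0$,
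$$X\text{ has finite order }\ell\ge0\quad\Longrightarrow\quad[\partial+f+y,X]\text{ has order }\ell+1.\tag{8}$$
This also holds for Laurent series in $z^{-1}$, whose order is the supremum of the orders of their coefficients.

Suppose the $\delta h_n$ had bounded order. By (5) and (6), $R$ would have finite order. By (8), $R$ would then be constant, so $[R,f+w+zY]=0$.

Substituting $w\mapsto w-zY$ shows that $R$ commutes with $f$ and with $\mathfrak g^e$. These generate $\mathfrak g$. So $R$ is central, and then $S=e^{\operatorname{ad}U}R=R$ is central, a contradiction.

Thus the $\delta h_n$ have unbounded order. So do the elements $\widetilde{\delta h_n}$ of Lemma 2 for $y=w$, and by (8) so do the flows $P_0\delta h_n$. This proves property 2.

**Step 4: Lax form.** Put $\xi_n=\sum_{k\le n}z^{n-k}\delta h_k$, a polynomial in $z$. By (7), $P(z)\xi_n=P_0\delta h_n=\partial_nw$. Therefore
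$$\partial_n\mathcal L=(1+zN)\partial_nw=P_{\hat w}(1-zN^*)\xi_n=[\mathcal L,B_n],$$
where $B_n=(1+KT)^{-1}(1-zN^*)\xi_n$ and $T=\partial+\operatorname{ad}\hat w$. This proves property 3. ∎

Taking $Y=E$ and using Lemma 3 gives the following.

**Corollary 5.** *If $f+E$ is not nilpotent and $Q_E=0$, then $\mathcal W$ has a DS hierarchy. The condition $Q_E=0$ is automatic for $E\in\mathfrak g_d$.*

We next cancel a nonzero $Q_E$. For even $p,v$, define the operator
$$(p\wedge v)\xi=(\xi|p)v-(\xi|v)p .$$

**Proposition 6.** *Let $E\in\mathfrak g_{d-1/2}$ be even, with $f+E$ not nilpotent. Suppose that $Q_E=p\wedge v$ for even $p,v\in\mathfrak g_d$. Suppose also that an even element $a$ centralizes the $\mathfrak{sl}_2$-triple and satisfies*
$$(a|a)=0,\qquad[a,E]=0,\qquad[a,p]=p,\qquad[a,v]=-v .$$
*Then $\mathcal W$ has a DS hierarchy, with the polynomial shift*
$$Y=E+p+(a|w)\,v .$$

*Proof.* Here $Nu=(a|u)v$ and $N^*\xi=(\xi|v)a$. For an even scalar function $g$, the element $[\partial+f+\hat w,ga]$ already lies in $\mathfrak g^e$. Thus
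$$P_{\hat w}(ga)=(\partial g)a+g[w,a]+zg[Y,a].$$
This is orthogonal to $a$, so $NP_{\hat w}N^*=0$.

We also have $Q_EN^*=0=NQ_E$ and $P'N^*\xi=(\xi|v)[Y,a]$. By skew-adjointness, $NP'\xi=-(\xi|[Y,a])v$. So (3) has degree at most two in $z$, and its $z^2$-coefficient is
$$Q_E-P'N^*-NP'=Q_E-v\wedge[Y,a].$$
Now $[Y,a]=-p+(a|w)v$, so $v\wedge[Y,a]=p\wedge v$. The coefficient vanishes, and Theorem 4 applies. ∎

## 4. Proof of Theorem 1(a) and (c)

### 4.1. Integer depth

We use [EKV, Theorem 1.1]: in a simple Lie algebra, there is $E\in\mathfrak g_d$ with $f+E$ not nilpotent if and only if $d$ is an integer.

Suppose that
$$d\in\mathbb Z\quad\text{and}\quad(\mathfrak g_d)_{\bar0}\ne0.\tag{9}$$
Apply this theorem to a simple ideal of $\mathfrak g_{\bar0}$ of depth $d$. Corollary 5 then gives a hierarchy.

Condition (9) always holds for $\mathfrak{gl}$, $\mathfrak{sl}$ and $\mathfrak{psl}$. If the largest Jordan block of $f$ has size $k$, then $d=k-1$, and the corner matrix unit of that block is even of degree $d$.

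### 4.2. Orthosymplectic algebras

Identify $\mathfrak{osp}(V)$ with the super exterior square of $V$; in this subsection $\wedge$ denotes that exterior product. This includes $\mathfrak{so}$ and $\mathfrak{sp}$. Let $V_i$ be the eigenspaces of $x$, and let $s$ be the largest eigenvalue.

If $V_s$ contains a nonzero odd vector, or two independent even vectors, then $d=2s$ and (9) holds.

Otherwise $V_s=\mathbb Cu$ with $u$ even. Then $s$ is an integer, because half-integer spins have even multiplicity in an orthogonal $\mathfrak{sl}_2$-module. Put $E=u\wedge fu\in\mathfrak g_{2s-1}$. If $V_{s-1/2}=0$, then $d=2s-1$ and (9) holds again.

There remains the case $d=2s-\frac12$. Let $V'$ be the $\mathfrak{sl}_2$-submodule generated by $u$. In $\mathfrak{so}(V')$, the element $f|_{V'}$ is principal and $E$ is a highest root vector. So $f+E$ is not nilpotent, by Kostant's theorem on cyclic elements [K1].

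Write $V_{-s}=\mathbb Cu_-$. Then $\mathfrak g_{-d}=u_-\wedge V_{1/2-s}$. Any $y\in V_{1/2-s}$ satisfies $fy=0$. It is orthogonal to $V'$, so also $Ey=0$. Since $Eu_-\in\mathbb Cfu$,
$$[E,u_-\wedge y]\in\mathbb C\,fu\wedge y=\mathbb C\,[f,u\wedge y].$$
As $u\wedge y\in\mathfrak g_{1/2}$, we get $K[E,u_-\wedge y]\in\mathbb C\,u\wedge y$. This commutes with $E$, because $Eu=Ey=0$. Hence $Q_E=0$, and Corollary 5 applies.

### 4.3. Exceptional types

For exceptional Lie algebras, (9) fails for exactly fifteen orbits. They are listed, with their weighted Dynkin diagrams, in [DJKV1, Table 1].

For $D(2,1;\alpha)$, the even part is $\mathfrak{sl}_2^{\oplus3}$ and the odd part is $(\mathbb C^2)^{\otimes3}$. So (9) fails only when all three components of $f$ are nonzero.

For $G(3)$ and $F(4)$, the even part is $\mathfrak g'\oplus\mathfrak{sl}_2$ and the odd part is $V\otimes\mathbb C^2$. Here $(\mathfrak g',V)$ is $(G_2,\mathbb C^7)$ or $(\mathfrak{so}_7,\text{spin})$. For the nonzero orbits of $\mathfrak g'$, the top degrees in $(\mathfrak g',V)$ are
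$$\begin{aligned}G_2&:\ (1,\tfrac12),\ (\tfrac32,1),\ (2,1),\ (5,3);\\ \mathfrak{so}_7&:\ (1,\tfrac12),\ (1,\tfrac12),\ (\tfrac32,1),\ (2,1),\ (3,\tfrac32),\ (5,3).\end{aligned}$$
The factor $\mathbb C^2$ adds at most $\frac12$ to the odd degree. So (9) fails only for the entries $(\frac32,1)$. These are $\tilde A_1$ in $G_2$, and $A_1+\tilde A_1$, with partition $(3,2,2)$, in $\mathfrak{so}_7$.

The remaining cases are therefore the following. The space $\mathfrak c$ is defined below.

| Group | $\mathfrak g$ | $f$ | $d$ | $\dim\mathfrak g_d$ (even, odd) | $\dim\mathfrak c$ |
|---|---|---|---|---|---|
| I | $E_6,E_7,E_8$ | $3A_1$ (in $E_7$: $(3A_1)'$) | 3/2 | (2,0) | 3 |
| I | $E_6,E_7,E_8$ | $2A_2+A_1$ | 5/2 | (2,0) | 2 |
| I | $E_7$ | $4A_1$ | 3/2 | (6,0) | 4 |
| I | $F_4$, $F(4)$ | $A_1+\tilde A_1$ | 3/2 | (2,0) | 2 |
| I | $F(4)$ | $A_1+\tilde A_1+A_1^*$ | 3/2 | (2,1) | 3 |
| I | $D(2,1;\alpha)$ | $3A_1$ | 3/2 | (0,1) | 3 |
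| II | $E_8$ | $4A_1$ | 3/2 | (8,0) | 4 |
| II | $E_8$ | $2A_2+2A_1$ | 5/2 | (4,0) | 2 |
| II | $E_8$ | $2A_3$ | 7/2 | (4,0) | 2 |
| II | $G(3)$ | $\tilde A_1$ | 3/2 | (2,0) | 1 |
| III | $G_2$ | $\tilde A_1$ | 3/2 | (2,0) | 1 |
| III | $F_4$ | $\tilde A_2+A_1$ | 5/2 | (2,0) | 1 |
| III | $E_8$ | $A_4+A_3$ | 9/2 | (2,0) | 1 |
| III | $E_8$ | $A_7$ | 15/2 | (2,0) | 1 |
| III | $G(3)$ | $\tilde A_1+A_1^*$ | 3/2 | (2,1) | 2 |

For a simple Lie algebra, $\mathfrak g_d$ is the irreducible $\mathfrak g_0$-module whose highest weight is the highest root. Its dimension is thus read off from the weighted diagram.

In each row, as the Bala–Carter label says, $f$ is principal in a Levi subalgebra $\mathfrak l\subset\mathfrak g_{\bar0}$ whose simple factors have type A. Choose the triple in $[\mathfrak l,\mathfrak l]$, and let $\mathfrak t$ be the center of $\mathfrak l$. The form is nondegenerate on $\mathfrak t$.

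Let $\mathfrak c\subset\mathfrak g_{d-1/2}$ be the span of the highest root vectors of those factors of $\mathfrak l$ that have rank $d-\frac12$. For $0\ne E\in\mathfrak c$, some component of $f+E$ is an invertible cyclic matrix. So $f+E$ is not nilpotent. Also $[\mathfrak t,E]=0$.

Write $\dim\mathfrak g_d=(2\nu,\nu')$, so that $\nu'\le1$. Each $\mathfrak t$-weight space of $\mathfrak g_{\bar0}$ with nonzero weight is an irreducible $\mathfrak l$-module [K2], so its top $x$-eigenspace is a line. The zero weight space $\mathfrak l$ has only integer degrees. Hence the $\mathfrak t$-weights of $(\mathfrak g_d)_{\bar0}$ are nonzero and have multiplicity one.

These weights come in pairs $\pm\epsilon_i$, because the form $(u|(\operatorname{ad}f)^{2d}u')$ on $(\mathfrak g_d)_{\bar0}$ is nondegenerate and $\mathfrak t$-invariant. Let $p_i,v_i$ be vectors of weights $\epsilon_i,-\epsilon_i$.

For $E\in\mathfrak c$, the operator $Q_E$ is even, skew-adjoint and $\mathfrak t$-equivariant. On the even part it therefore equals
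$$\sum_{i=1}^\nu q_i(E)\,p_i\wedge v_i$$
for quadratic forms $q_i$ on $\mathfrak c$. On the odd part it is given by $\nu'$ further quadratic forms. Recall that fewer than $\dim\mathfrak c$ homogeneous equations on $\mathfrak c$ always have a nonzero common solution.

**Group I.** Here $\dim\mathfrak c>\nu+\nu'$. So $Q_E=0$ for some $E\ne0$, and Corollary 5 applies.

**Groups II and III.** Here $\dim\mathfrak c=\nu+\nu'$. Choose $E\ne0$ annihilating all the quadratic forms except possibly $q_1$. With $p=p_1$ and $v=q_1(E)v_1$,
$$Q_E=p\wedge v.\tag{10}$$

In Group II, $\dim\mathfrak t\ge2$, so the isotropic vectors span $\mathfrak t$. Choose an isotropic $a\in\mathfrak t$ with $\epsilon_1(a)=1$. Proposition 6 applies. This proves (a).

Group III is the list $(*)$, and there $\dim\mathfrak t=1$. In $\mathfrak g\oplus\mathbb C$, with a nondegenerate form on the new central summand, the same argument works with $\mathfrak t\oplus\mathbb C$ in place of $\mathfrak t$. This proves (c). ∎

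## 5. Proof of Theorem 1(b)

Take a pair in Group III, with $E,p,v$ as in (10). By Corollary 5 we may assume $v\neq0$. We shall find a shift of the form $Y=E+\beta(t)p$.

### 5.1. A second grading

The Levi subalgebra $\mathfrak l$ is obtained by deleting one simple root $\alpha_*$ of $\mathfrak g_{\bar0}$. We take $f$ to be the sum of the other negative simple root vectors.

The corresponding fundamental coweight gives a grading $\mathfrak g=\bigoplus_{n\in\mathbb Z}\mathfrak g^{[n]}$, and $\mathfrak g^{[-n]}$ is dual to $\mathfrak g^{[n]}$. We label $\pm\epsilon_1$ so that $v\in\mathfrak g^{[1]}$ and $p\in\mathfrak g^{[-1]}$. Being of top degree in $(\mathfrak g^{[-1]})_{\bar0}$, the vector $p$ is a root vector for $-\alpha_*$.

The table lists the $\mathfrak l$-modules $\mathfrak g^{[n]}$ for $n\ge1$, up to duals of tensor factors, and their spins under our $\mathfrak{sl}_2$. Put $m=d+\frac12$.

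| Pair | $m$ | $n$ | $\mathfrak g^{[n]}$ | spins |
|---|---|---|---|---|
| $G_2,\ \tilde A_1$ | 2 | 1 | $S^3\mathbb C^2$ | 3/2 |
| | | 2 | $\mathbb C$ | 0 |
| $F_4,\ \tilde A_2+A_1$ | 3 | 1 | $S^2\mathbb C^3\otimes\mathbb C^2$ | 5/2, 3/2, 1/2 |
| | | 2 | $S^2\mathbb C^3$ | 2, 0 |
| | | 3 | $\mathbb C^2$ | 1/2 |
| $E_8,\ A_4+A_3$ | 5 | 1 | $\bigwedge^2\mathbb C^5\otimes\mathbb C^4$ | 9/2, 7/2, 5/2, 5/2, 3/2, 3/2, 1/2 |
| | | 2 | $\mathbb C^5\otimes\bigwedge^2\mathbb C^4$ | 4, 3, 2, 2, 1, 0 |
| | | 3 | $\mathbb C^5\otimes\mathbb C^4$ | 7/2, 5/2, 3/2, 1/2 |
| | | 4 | $\bigwedge^2\mathbb C^5$ | 3, 1 |
| | | 5 | $\mathbb C^4$ | 3/2 |
| $E_8,\ A_7$ | 8 | 1 | $\bigwedge^3\mathbb C^8$ | 15/2, 11/2, 9/2, 7/2, 5/2, 3/2 |
| | | 2 | $\bigwedge^2\mathbb C^8$ | 6, 4, 2, 0 |
| | | 3 | $\mathbb C^8$ | 7/2 |

For $G(3)$, take the rows for $G_2$ and add odd summands of spins $1$ and $0$ at $n=1$.

Every spin $s$ in $\mathfrak g^{[n]}$, $n\ge0$, satisfies
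$$\tfrac n2-1\le s\le m-\tfrac n2 .$$
Each bound is attained by exactly $r$ summands, all even, where $r=1,2,4,1,1$ in the order of $(*)$. The lower bound is attained only for $n\ge2$, and the upper bound only for $n\ge1$.

Give $\mathfrak g_i\cap\mathfrak g^{[n]}$ the *new degree* $i+\frac n2$, and write $\mathfrak g_{(k)}$ for the new graded pieces. We obtain the following facts.

- The largest new degree is $m$. The space $\mathfrak g_{(m)}\subset\mathfrak g^e$ is even, has dimension $r$, and contains $v$.
- The elements $E$ and $p$ have new degree $m-1$.
- The space $\mathfrak g^f\cap\mathfrak g_{(1)}$ has an even basis $b_1,\dots,b_r$ with $b_\alpha\in\mathfrak g^{[n_\alpha]}$ and $n_\alpha\ge2$. Each $b_\alpha$ is orthogonal to $\mathfrak g_{\ge d-1/2}$.
- All components of $w$ have new degree $\ge-1$. The component of new degree $-1$ has coordinates $t_\alpha=(b_\alpha|w)$.

**Lemma 7.** *The vectors $[E+p,b_\alpha]$ form a basis of $\mathfrak g_{(m)}$.*

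*Proof.* By the dimension count, it suffices to prove independence. Suppose $[E+p,b]=0$ for a nonzero $b$ in the span of the $b_\alpha$. Let $b'\in\mathfrak g^{[n]}$ be the nonzero component of $b$ with least $n$.

Since $E\in\mathfrak g^{[0]}$ and $p\in\mathfrak g^{[-1]}$, we have $[p,b']=0$. Also $[f,b']=0$. But $f+p$ is a sum of nonzero root vectors for all the negative simple roots of $\mathfrak g_{\bar0}$. It is thus a principal nilpotent, and its centralizer in $\mathfrak g_{\bar0}$ lies in the negative Borel subalgebra. This contradicts $n\ge2$. ∎

**Lemma 8.** *Let $Y=E+\beta p+\gamma v$, where $\beta,\gamma$ are even elements of some $A\supset\mathcal W$. There are polynomials $M_\alpha(t,\beta)$ with values in $\mathfrak g_{(m)}$, independent of $A$, such that for every even $g\in A$,*
$$(b_{\alpha'}|P_{w+zY}(gb_\alpha))=0,\qquad P'(gb_\alpha)=gM_\alpha(t,\beta),\qquad M_\alpha(0,1)=[E+p,b_\alpha].$$
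*Consequently $(b_\alpha|P'\xi)=-(\xi|M_\alpha)$ for all $\xi\in\mathfrak g^f(A)$.*

*Proof.* In (1), split each $T$ into pieces homogeneous for the new degree. Define the *cost* of a piece to be its new degree plus one. The costs are:

- $1$ for $\partial$;
- at least $0$ for the pieces of $\operatorname{ad}w$, with equality only for the piece with coordinates $t_\alpha$;
- $m$ for $z\operatorname{ad}(E+\beta p)$;
- $m+1$ for $z\operatorname{ad}(\gamma v)$.

Both $b_\alpha$ and $K$ have new degree $1$. So the new degree of a term of $\pi T(KT)^i(gb_\alpha)$ equals its total cost. This is never $-1$, which proves the first identity.

A nonzero term has total cost at most $m$. If it involves $z$, it therefore contains $\operatorname{ad}(E+\beta p)$ exactly once, and all its other pieces have cost zero. This proves the second identity. At $t=0$ only the term with $i=0$ survives, which proves the third. The last assertion follows by skew-adjointness. ∎

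### 5.2. The equation for the shift

Take $Y=E+\beta(t)p$ with $\beta\in\mathcal O$, and write $\beta_\alpha=\partial\beta/\partial t_\alpha$. Then $N^*\xi=(\xi|p)\sum_\alpha\beta_\alpha b_\alpha$.

Put $M=\sum_\alpha\beta_\alpha M_\alpha$. Lemma 8 gives
$$NP_{\hat w}N^*=0,\qquad P'N^*\xi=(\xi|p)M,\qquad NP'\xi=-(\xi|M)p .$$
Also $Q_EN^*=0=NQ_E$. So (3) has degree at most two in $z$, and its $z^2$-coefficient is $Q_E-p\wedge M$.

By (10) and Theorem 4, it remains to find $\beta\in\mathcal O$ with
$$\sum_\alpha\frac{\partial\beta}{\partial t_\alpha}\,M_\alpha(t,\beta)=v .\tag{11}$$

On $\mathbb C^{r+1}$, with coordinates $(t,\beta)$, define vector fields
$$Z_\xi=\sum_\alpha(\xi|M_\alpha)\frac{\partial}{\partial t_\alpha}+(\xi|v)\frac{\partial}{\partial\beta}.$$
They depend only on the component of $\xi$ in $\mathfrak g_{(-m)}$. Let $Z_1,\dots,Z_r$ correspond to a basis of that space. Equation (11) says exactly that all $Z_i$ are tangent to the graph of $\beta$. Let $\mathfrak u$ be the Lie algebra they generate.

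**Lemma 9.** *Every element of $\mathfrak u$ is a $\mathbb C[t,\beta]$-linear combination of $Z_1,\dots,Z_r$.*

*Proof.* Form $\mathcal B$ by adjoining to $\mathcal W$ two even differential indeterminates $\beta,\gamma$, and put $\phi=\beta p+\gamma v$. Make $\mathcal B$ a tensor product of PVAs by giving $\phi$ the constant skew Poisson operator $-Q_E$.

Transport this bracket by the automorphism $w\mapsto\hat w=w+z(E+\phi)$, $\phi\mapsto\phi$. By the chain rule and (2), the flow of an even $F\in\mathcal B$ becomes
$$\begin{aligned}\dot\phi&=-Q_E(\delta_\phi F-z\,\delta_wF),\\ \dot w&=P_{\hat w}\delta_wF-z\dot\phi=(P_w+zP')\delta_wF+zQ_E\delta_\phi F .\end{aligned}$$
These expressions have degree at most one in $z$. So their $z$-coefficient defines a PVA bracket on $\mathcal B$. For that bracket, Lemma 8 and (10) give
$$\dot t_\alpha=-(\delta_wF|M_\alpha),\qquad\dot\beta=-(\delta_wF|v).$$
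Thus every even Hamiltonian derivation restricts on $\mathbb C[t,\beta]$ to $-Z_{\delta_wF}$, which is a $\mathcal B$-linear combination of the $Z_i$.

Each $Z_i$ is such a restriction, with $F$ linear in $w$. By the Jacobi identity, Hamiltonian derivations are closed under commutators. Hence every element of $\mathfrak u$ is a $\mathcal B$-linear combination of the $Z_i$. Setting all polynomial generators of $\mathcal B$ other than $t$ and $\beta$ to zero proves the lemma. ∎

### 5.3. Solving the equation

Give $t_\alpha$ weight $n_\alpha$ and $\beta$ weight $1$. The operators $K$, $\pi$ and $\operatorname{ad}E$ preserve each $\mathfrak g^{[n]}$. The variables $t_\alpha$ and $\beta$ multiply vectors in $\mathfrak g^{[-n_\alpha]}$ and $\mathfrak g^{[-1]}$ respectively. So the $\mathfrak g^{[n]}$-component of $M_\alpha$ has weight $n_\alpha-n$.

It follows that, for $\xi\in\mathfrak g_{(-m)}\cap\mathfrak g^{[-n]}$, the field $Z_\xi$ lowers weight by $n\ge1$. All the variables have positive weight. Therefore $\mathfrak u$ is finite-dimensional and exponentiates to a unipotent algebraic group acting on $\mathbb C^{r+1}$.

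Let $\Gamma$ be the orbit of the point $(t,\beta)=(0,1)$. It is a smooth algebraic variety. By Lemma 9, its tangent space at each point is spanned by the $Z_i$. By Lemmas 7 and 8, the tangent space at $(0,1)$ projects isomorphically onto the $t$-space.

Near that point, $\Gamma$ is therefore the graph of an algebraic function $\beta(t)$, holomorphic at $0$. The $Z_i$ are tangent to this graph, so $\beta$ solves (11). This completes the proof of Theorem 1. ∎

**Example.** In the three cases with $r=1$, the weight count gives $M_1=\kappa\beta v$, where $[p,b_1]=\kappa v$ and $\kappa\ne0$. Equation (11) becomes $\kappa\beta\,d\beta/dt_1=1$. So for $(G_2,\tilde A_1)$, $(E_8,A_7)$ and $(G(3),\tilde A_1+A_1^*)$, the Lax operator is
$$\mathcal L=\partial+f+w+z\Big(E+\sqrt{1+2t_1/\kappa}\;p\Big).$$

## References

- [CLS] S. Carpentier, G. S. Lee, U. R. Suh, *Integrable systems on rectangular W-superalgebras via super Adler-type operators*, preprint (2023).
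- [CS] S. Carpentier, U. R. Suh, *Gelfand–Dickey realizations of the supersymmetric classical W-algebras for $\mathfrak{gl}(n+1|n)$ and $\mathfrak{gl}(n|n)$*, arXiv:2407.19717.
- [dGHM] M. de Groot, T. Hollowood, J. L. Miramontes, *Generalized Drinfel'd–Sokolov hierarchies*, Comm. Math. Phys. 145 (1992), 57–84.
- [DF] F. Delduc, L. Fehér, *Regular conjugacy classes in the Weyl group and integrable hierarchies*, arXiv:hep-th/9410203.
- [DJKV1] A. De Sole, M. Jibladze, V. G. Kac, D. Valeri, *Integrability of classical affine W-algebras*, Transform. Groups 26 (2021); arXiv:2007.01244.
- [DJKV2] A. De Sole, M. Jibladze, V. G. Kac, D. Valeri, *Integrable triples in semisimple Lie algebras*, arXiv:2012.12913.
- [DKV1] A. De Sole, V. G. Kac, D. Valeri, *Classical W-algebras and generalized Drinfeld–Sokolov bi-Hamiltonian systems within the theory of Poisson vertex algebras*, Comm. Math. Phys. 323 (2013), 663–711.
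- [DKV2] A. De Sole, V. G. Kac, D. Valeri, *Structure of classical (finite and affine) W-algebras*, J. Eur. Math. Soc. 18 (2016), 1873–1908.
- [DKV3] A. De Sole, V. G. Kac, D. Valeri, *Classical affine W-algebras and the associated integrable Hamiltonian hierarchies for classical Lie algebras*, arXiv:1705.10103.
- [DKV4] A. De Sole, V. G. Kac, D. Valeri, *Poisson vertex algebras and Hamiltonian PDE*, arXiv:2306.09709.
- [DS] V. G. Drinfeld, V. V. Sokolov, *Lie algebras and equations of Korteweg–de Vries type*, J. Soviet Math. 30 (1985), 1975–2036.
- [EKV] A. G. Elashvili, V. G. Kac, E. B. Vinberg, *Cyclic elements in semisimple Lie algebras*, Transform. Groups 18 (2013), 97–130.
- [K1] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959), 973–1032.
- [K2] B. Kostant, *Root systems for Levi factors and Borel–de Siebenthal theory*, in *Symmetry and Spaces*, Progr. Math. 278 (2010), 129–152.
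- [S1] U. R. Suh, *Classical affine W-superalgebras via generalized Drinfeld–Sokolov reductions and related integrable systems*, arXiv:1711.06344.
- [S2] U. R. Suh, *Structures of (supersymmetric) classical W-algebras*, arXiv:2004.07958.
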